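\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.1cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hf}{\hat h_f}

\begin{document}

\title[$S$-integral preperiodic points via determinants]
{Bounding $S$-integral preperiodic points for polynomials via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial over a number field, and let $\alpha$ be a totally Fatou point with infinite orbit. We give a short, elementary proof of Young's theorem, which bounds effectively the number of preperiodic points of $f$ that are $S$-integral relative to $\alpha$. We write a power of $f^n(\alpha)$ as a quotient of two determinants and estimate both trivially. No equidistribution, potential theory or Berkovich space is used, and every constant in the bound is explicit.
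\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Fix a number field $K$ and a finite set $S$ of its places, among them all the archimedean places. A point $\beta \in \PP^1(\overline K)$ is \emph{$S$-integral relative to} $\alpha \in \PP^1(\overline K)$ if the reductions of the two points differ at every place of $\overline K$ not lying over $S$. Write $f^n$ for the $n$-th iterate of a map $f$, and call a point \emph{preperiodic} if its orbit is finite. The following conjecture is discussed in \cite{BIR}.

\begin{conjecture}[Ih] \label{conj:Ih}
If $f \in K(z)$ has degree at least two and $\alpha \in \PP^1(\overline K)$ has infinite orbit, then only finitely many preperiodic points of $f$ are $S$-integral relative to $\alpha$.
\end{conjecture}

Baker, Ih and Rumely \cite{BIR} settled the cases of power maps and Latt\`es maps, and Ih and Tucker \cite{IT} that of Chebyshev polynomials. For general $f$, Petsche \cite{P} proved Conjecture~\ref{conj:Ih} when $\alpha$ is \emph{totally Fatou} at every place $v$, which means that all conjugates of $\alpha$ over $K$ lie in the $v$-adic Fatou set. Young \cite[Theorem~1.2]{Y} then obtained an effective form of Petsche's theorem for polynomials.

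Both Petsche and Young integrate a truncated logarithm against measures on the Berkovich line, and appeal to the equidistribution of points of small height. To extract a bound, Young works out the constants in the quantitative equidistribution theorem of Favre and Rivera-Letelier \cite{FRL}. This calls for H\"older estimates on the potentials of the equilibrium measures, and for the Dirichlet energies of the test functions. Our purpose is to show that an identity between two determinants can replace all of this.

We use the following notation. For a number field $L$, let $M_L$ be its set of places. For $v \in M_L$, the absolute value $|\cdot|_v$ extends the usual real or $p$-adic one on $\QQ$, and has weight $\mu_v := [L_v:\QQ_v]/[L:\QQ]$. Thus the product formula reads $\sum_v \mu_v \log|x|_v = 0$ for $x \in L^*$, and in a finite extension the weights of the places over $v$ add up to $\mu_v$. Put $\epsilon_v := 1$ if $v$ is archimedean and $\epsilon_v := 0$ otherwise, so that $\sum_v \mu_v \epsilon_v = 1$. We write $\CC_v$ for the completed algebraic closure of $L_v$, and $D(a,r)$ and $\overline D(a,r)$ for its open and closed disks.

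\subsection{Main result}
Let $f(z) = a_d z^d + \cdots + a_0 \in K[z]$ have degree $d \geq 2$ and canonical height $\hf$, and let $\alpha \in \overline K$. We wish to count the set
$$
\cP_{f,S}(\alpha) := \{ \beta \in \overline K : \beta \text{ is preperiodic and $S$-integral relative to } \alpha \}.
$$
We measure the size of $f$ by
$$
B := \log 3 + \sum_{v \in M_K} \mu_v \log \|f\|_v, \qquad \text{where } \|f\|_v := \max \{ 1, |a_0|_v, \ldots, |a_d|_v \}.
$$
Following \cite{Y}, for a place $v$ of $K(\alpha)$ we let
$$
\delta_v := \min \big\{ 1, \ \inf \{ |\beta - \alpha|_v : \beta \in \CC_v \text{ is preperiodic} \} \big\},
$$
and we set $\Delta := \sum_v \mu_v \log (1/\delta_v)$, the sum being over the places of $K(\alpha)$ above $S$.

\begin{theorem} \label{thm:main}
Let $K$, $S$ and $f$ be as above. Suppose that $\alpha \in \overline K$ has infinite orbit and is totally Fatou at each place in $S$. Then $\Delta$ is finite, and
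$$
|\cP_{f,S}(\alpha)| \leq 6dX \log (2X), \qquad \text{where } X := \left( 1 + \frac{6dB}{\hf(\alpha)} \right) \left( 1 + \frac{2\Delta}{\hf(\alpha)} \right).
$$
\end{theorem}

This contains \cite[Theorem~1.2]{Y}. The hypotheses are slightly weaker, since $S$ need not include the places of bad reduction, and no Fatou condition is imposed outside $S$.

\begin{remark}
The bound is effective in the same sense as Young's. His constant \cite[Theorem~5.1]{Y} is a function of $\hf(\alpha)$, the distances $\delta_v$, and H\"older constants attached to $f$; in ours, $d$ and $B$ take the place of the H\"older constants. Any positive lower bounds for $\hf(\alpha)$ and the $\delta_v$ may be substituted for their true values. Neither paper estimates $\delta_v$ for a general polynomial; for $z^2+c$ and $\alpha = 0$, see \cite[\S\S 6--8]{Y}. Note that when $B + \Delta \leq C \hf(\alpha)$, our bound depends only on $C$ and $d$.
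\end{remark}

\subsection{Proof strategy and outline of paper}
The iterates of $f$ stay bounded on preperiodic points, whereas the height of $f^n(\alpha)$ grows like $N = d^n$. These facts are recalled in Section~\ref{sec:Prelim}. In Section~\ref{sec:Det} we link them by expressing $f^n(\alpha)^k$ as a quotient of two determinants of order $N+k$. The entries are products of iterates $f^i(\beta)$ and powers of $1/(\beta - \alpha)$, with $\beta \in \cP_{f,S}(\alpha)$. Expanding the determinants shows that the quotient has height $O(nN + k^2)$. Its true height is about $kN\hf(\alpha)$, and for $k = n^2$ these are incompatible once $n$ is large. In Section~\ref{sec:MainProof}, a better choice of $k$ gives Theorem~\ref{thm:main}.

The Fatou hypothesis serves only to ensure that $\delta_v > 0$. This follows from \cite[Proposition~2]{P}, which Young also quotes. So that nothing substantial is left to a reference, Section~\ref{sec:Disc} gives a direct proof for polynomials. A reader who accepts Petsche's proposition can stop after Section~\ref{sec:MainProof}.

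The idea of estimating a Vandermonde determinant in a basis of products of iterates is taken from Benedetto \cite[Lemma~4.1]{Be1}; it was extended to rational maps by Baker \cite{Ba} and to higher dimensions by Looper \cite{L}. Studying integrality relative to several points through functions with poles at those points goes back at least to Cantor's extension \cite{C} of Fekete's theorem. What we add is the comparison of determinants in Lemma~\ref{lem:Det}, which brings in $\hf(\alpha)$ without Green's functions or capacities.

\section{Preliminaries} \label{sec:Prelim}

Replacing $K$ by $K(\alpha)$, and $S$ by the places above it, changes none of $\cP_{f,S}(\alpha)$, $B$, $\Delta$ and $\hf(\alpha)$. From now on, therefore, $\alpha$ is a point of $K$ with infinite orbit, and we write $\cP := \cP_{f,S}(\alpha)$.

\subsection{Escape radii}
For a place $v$ of a finite extension $L$ of $K$, let $R_v := 3^{\epsilon_v} \|f\|_v / |a_d|_v \geq 1$. By the product formula,
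\begin{equation} \label{eq:SumR}
\sum_{v \in M_L} \mu_v \log R_v = B.
\end{equation}
If $|z|_v > R_v$, then the leading term of $f$ dominates, and $|f(z)|_v \geq 2^{-\epsilon_v} |a_d z^d|_v > |z|_v$. Such a point has infinite orbit. Hence
\begin{equation} \label{eq:Bounded}
|f^i(\beta)|_v \leq R_v \qquad \text{for all preperiodic } \beta \in \CC_v \text{ and all } i \geq 0.
\end{equation}

\subsection{Heights}
For $x,y \in L$ with $y \neq 0$, the absolute logarithmic height of $x/y$ is
\begin{equation} \label{eq:Height}
h(x/y) = \sum_{v \in M_L} \mu_v \log \max \{ |x|_v, |y|_v \}.
\end{equation}
The canonical height $\hf(x) = \lim_n d^{-n} h(f^n(x))$ satisfies $\hf(f(x)) = d\,\hf(x)$, and is positive unless $x$ is preperiodic \cite[Theorems~3.20 and~3.22]{Si}. Since $d+1 \leq 3^{d-1}$, the triangle inequality gives $h(f(x)) \leq d\,h(x) + (d-1)B$. Iterating, we find that $\hf(x) \leq h(x) + B$, and in particular
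\begin{equation} \label{eq:Growth}
h(f^n(\alpha)) \geq d^n \hf(\alpha) - B.
\end{equation}

\section{Auxiliary determinants} \label{sec:Det}

Let $n \geq 1$, $N := d^n$ and $1 \leq k \leq N$. Assume that $|\cP| \geq 2N$, and choose distinct points $\beta_1, \ldots, \beta_{N+k} \in \cP$. None of them equals $\alpha$. For $0 \leq j < N$, write $j = \sum_{i<n} j_i d^i$ with digits $0 \leq j_i < d$, and put
$$
p_j(z) := z^{j_0} f(z)^{j_1} \cdots f^{n-1}(z)^{j_{n-1}}.
$$
As $\deg p_j = j$, these form a basis of the polynomials of degree less than $N$. Given a polynomial $g$, let $A(g)$ be the determinant whose $i$-th row lists the values at $\beta_i$ of the $N+k$ functions
\begin{equation} \label{eq:List}
p_0(z), \ \ldots, \ p_{N-1}(z), \quad \frac{g(z)}{z-\alpha}, \ \ldots, \ \frac{g(z)}{(z-\alpha)^k}.
\end{equation}

\begin{lemma} \label{lem:Det}
We have $A(1) \neq 0$, and $A(g) = g(\alpha)^k A(1)$ whenever $\deg g \leq N$.
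\end{lemma}

\begin{proof}
For $g = 1$, a non-trivial linear combination of the functions \eqref{eq:List} has the form $Q(z)/(z-\alpha)^k$, with $Q$ a non-zero polynomial of degree less than $N+k$. It cannot vanish at all the $\beta_i$, so $A(1) \neq 0$.

Expanding $g$ about $\alpha$ shows that $g(z)/(z-\alpha)^j$ is the sum of $g(\alpha)/(z-\alpha)^j$, a linear combination of the $1/(z-\alpha)^i$ with $1 \leq i < j$, and a polynomial of degree less than $N$. So the list \eqref{eq:List} for $g$ is obtained from the list for $1$ by a triangular matrix, whose diagonal consists of $N$ ones and $k$ copies of $g(\alpha)$.
\end{proof}

\begin{prop} \label{prop:Key}
If $\Delta < \infty$, $n \geq 1$ and $|\cP| \geq 2d^n$, then for every integer $1 \leq k \leq d^n$,
$$
\hf(\alpha) \leq \frac{3dBn}{k} + \frac{k \Delta}{d^n}.
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Det},
\begin{equation} \label{eq:Quotient}
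f^n(\alpha)^k = A(f^n)/A(1).
\end{equation}
Let $w$ be a place of $L := K(\beta_1, \ldots, \beta_{N+k})$, lying over $v \in M_K$. Put $\eta_w := \delta_v$ if $v \in S$, and $\eta_w := 1$ otherwise. Then $|\beta_i - \alpha|_w \geq \eta_w$ for all $i$. For $v \in S$ this is the definition of $\delta_v$. For $v \notin S$ it follows from $S$-integrality, because two points at distance less than $1$ have the same reduction.

Now let $g$ be $1$ or $f^n$. By \eqref{eq:Bounded}, the entries of $A(g)$ have absolute value at most $R_w^{(d-1)n}$ in the first $N$ columns, and at most $R_w \eta_w^{-k}$ in the last $k$ columns. Expanding the determinant, we get
$$
|A(g)|_w \leq \big( (2N)! \big)^{\epsilon_w} \, R_w^{(d-1)nN + k} \, \eta_w^{-k^2}.
$$
Take logarithms and sum over $w$ with the weights $\mu_w$. By \eqref{eq:SumR}, \eqref{eq:Height} and \eqref{eq:Quotient},
$$
k \, h(f^n(\alpha)) \leq \log (2N)! + \big( (d-1)nN + k \big) B + k^2 \Delta,
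$$
and so by \eqref{eq:Growth},
$$
kN \hf(\alpha) \leq \log (2N)! + \big( (d-1)nN + 2k \big) B + k^2 \Delta.
$$
The first term on the right is at most $2N \log (N^2) = 4nN \log d$, and the second is at most $(d+1)nNB$. Since $\log d \leq d/e$, $d \geq 2$ and $B > 1$, each is at most $\frac32 dnNB$. It remains to divide by $kN$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:MainProof}

For $v \in S$, the point $\alpha$ is Fatou and not preperiodic, so $\delta_v > 0$ by \cite[Proposition~2]{P}, or by Proposition~\ref{prop:Disc} below. Thus $\Delta < \infty$.

Suppose that $|\cP| \geq 2d^n$ for some $n \geq 1$, and take $k := \lceil 6dBn/\hf(\alpha) \rceil$. Either $d^n < k$, or Proposition~\ref{prop:Key} applies and gives $\hf(\alpha)/2 \leq k\Delta/d^n$. In both cases,
$$
d^n \leq k \left( 1 + \frac{2\Delta}{\hf(\alpha)} \right) \leq nX.
$$
As $n \leq 2 \cdot 2^{n/2}$, this forces $2^{n/2} \leq 2X$, and hence $n \leq 3 \log (2X)$. So $\cP$ is finite. If $|\cP| \geq 2d$, then taking $n$ as large as possible yields
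$$
|\cP| < 2d^{n+1} \leq 2dnX \leq 6dX \log (2X).
$$
If $|\cP| < 2d$, the same bound holds because $X \geq 1$. \qed

\section{Preperiodic points in the Fatou set} \label{sec:Disc}

Fix $v \in M_K$ and write $|\cdot| = |\cdot|_v$. Recall that a point is in the $v$-adic \emph{Fatou set} if the iterates of $f$ are equicontinuous, for the spherical metric, at every point of some neighbourhood of it. We prove the polynomial case of \cite[Proposition~2]{P}. Petsche deduces it from the finiteness of the set of non-repelling cycles over $\CC$ and from Rivera-Letelier's classification theorem \cite{RL}. We need only standard arguments about a single fixed point.

\begin{prop}[Petsche] \label{prop:Disc}
If $\alpha$ lies in the $v$-adic Fatou set of $f$, then some disk about $\alpha$ in $\CC_v$ contains only finitely many preperiodic points.
\end{prop}

\begin{proof}
If $|f^i(\alpha)| > R_v$ for some $i$, then the same is true near $\alpha$, and we are done by \eqref{eq:Bounded}. Otherwise, equicontinuity gives a disk $U = D(\alpha,r)$ on which the iterates of $f$ are uniformly bounded. Let $\theta := 1/2$ if $v$ is archimedean, and $\theta := 1/(2p)$ if $v$ lies over the prime $p$. We show that $E := \overline D(\alpha, \theta r)$ has the required property.

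We may assume that $E$ contains a preperiodic point $\beta$. After replacing $f$ by an iterate and conjugating by an algebraic translation, we may also assume that $f(\beta) = f(0) = 0$. Then $V := \bigcup_{i \geq 1} f^i(U)$ is a bounded open neighbourhood of $0$ with $f(V) \subseteq V$. Cauchy's estimate for the iterates shows that $\lambda := f'(0)$ satisfies $|\lambda| \leq 1$.

If $v$ is archimedean, then $V$ is connected, and $W := f(E)$ is a compact subset of it. If $v$ is non-archimedean, recall that a non-zero polynomial $\sum_{j \geq 1} c_j (z-a)^j$ maps $D(a,s)$ onto $D(0, \max_j |c_j| s^j)$; see \cite[Theorem~3.15]{Be2}. As $\beta$ is a centre of both $U$ and $E$, it follows that $V$ is a disk $D(0,\rho)$, and that $f(E) \subseteq W := \overline D(0,\theta\rho)$. Moreover, any iterate $g = \sum_{j \geq 1} c_j z^j$ of $f$ maps $V$ into itself, so $|c_j| \leq \rho^{1-j}$. Hence $g(W) \subseteq W$ and
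\begin{equation} \label{eq:Linear}
|g(x) - g(y) - g'(0)(x-y)| \leq \theta |x-y| \qquad \text{for all } x,y \in W.
\end{equation}
At either kind of place, since $f$ is finite-to-one, it suffices to show that $W$ contains only finitely many preperiodic points.

\smallskip
\emph{Attracting case.} Suppose that $|\lambda| < 1$. On a small punctured disk about $0$ we have $0 < |f(z)| \leq c|z|$ with $c < 1$, so no point of this punctured disk is preperiodic. Also $f^i \to 0$ uniformly on $W$, by Vitali's theorem if $v$ is archimedean, and by \eqref{eq:Linear} with $g = f$ and $y = 0$ otherwise. So the preperiodic points in $W$ are all roots of a single iterate $f^i$.

\smallskip
\emph{Indifferent case, $v$ archimedean.} Suppose that $|\lambda| = 1$. We use the classical averaging argument (see \cite[Chapter~II, \S 6]{CG}). By Montel's theorem, a subsequence of the functions $\frac1m \sum_{i=0}^{m-1} \lambda^{-i} f^i$ converges locally uniformly on $V$. The limit $\phi$ satisfies $\phi'(0) = 1$ and $\phi \circ f = \lambda \phi$. No iterate of $f$ is the identity near $0$, so $\lambda$ is not a root of unity. Hence $\phi$ vanishes at every preperiodic point in $V$, and it has only finitely many zeros in the compact set $W$.

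\smallskip
\emph{Indifferent case, $v$ non-archimedean} (compare \cite[\S 3.2]{RL}). Suppose that $|\lambda| = 1$. Since $\lambda$ is a unit in a finite extension of $\QQ_p$, we have $|\lambda^m - 1| \leq \theta$ for some $m \geq 1$. Let $g$ be any iterate of $f^m$, and put $u(z) := g(z) - z$. By \eqref{eq:Linear}, $|u(x) - u(y)| \leq \theta |x-y|$ on $W$. In particular $g$ preserves distances on $W$, so every preperiodic point $z \in W$ is periodic. If $f^m(z) \neq z$, we can choose $g$ so that the exact period $\ell$ of $z$ under $g$ is prime. Then $\sum_{i=0}^{\ell-1} u(g^i(z)) = 0$, while $|g^i(z) - z| \leq |u(z)|$ by the ultrametric inequality. Therefore
$$
|\ell \, u(z)| = \Big| \sum_{i=0}^{\ell-1} \big( u(z) - u(g^i(z)) \big) \Big| \leq \theta |u(z)|.
$$
This is impossible, as $u(z) \neq 0$ and $|\ell| \geq 1/p > \theta$. So the preperiodic points in $W$ are all roots of $f^m(z) - z$.
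\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} M. Baker, \textit{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. \textbf{13} (2006), 245--257.

\bibitem{BIR} M. Baker, S. Ih and R. Rumely, \textit{A finiteness property of torsion points}, Algebra Number Theory \textbf{2} (2008), no. 2, 217--248.

\bibitem{Be1} R. Benedetto, \textit{Preperiodic points of polynomials over global fields}, J. Reine Angew. Math. \textbf{608} (2007), 123--153.

\bibitem{Be2} R. Benedetto, \textit{Dynamics in one non-archimedean variable}, American Mathematical Society, 2019.

\bibitem{C} D. G. Cantor, \textit{On an extension of the definition of transfinite diameter and some applications}, J. Reine Angew. Math. \textbf{316} (1980), 160--207.

\bibitem{CG} L. Carleson and T. W. Gamelin, \textit{Complex dynamics}, Springer, 1993.

\bibitem{FRL} C. Favre and J. Rivera-Letelier, \textit{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), no. 2, 311--361.

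\bibitem{IT} S. Ih and T. J. Tucker, \textit{A finiteness property for preperiodic points of Chebyshev polynomials}, Int. J. Number Theory \textbf{6} (2010), no. 5, 1011--1025.

\bibitem{L} N. R. Looper, \textit{Arakelov-Green's functions for dynamical systems on projective varieties}, arXiv:2404.06981.

\bibitem{P} C. Petsche, \textit{$S$-integral preperiodic points for dynamical systems over number fields}, Bull. London Math. Soc. \textbf{40} (2008), no. 5, 749--758.

\bibitem{RL} J. Rivera-Letelier, \textit{Dynamique des fonctions rationnelles sur des corps locaux}, Ast\'erisque \textbf{287} (2003), 147--230.

\bibitem{Si} J. H. Silverman, \textit{The arithmetic of dynamical systems}, Springer, 2007.

\bibitem{Y} M. Young, \textit{Effective bounds on $S$-integral preperiodic points for polynomials}, arXiv:2206.14252.

\end{thebibliography}
\end{document}
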